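\documentclass[12pt]{article}
\title{Topologizing $p$-adic interpretable groups from a single chart}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\ter}{\operatorname{int}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Mm}{\mathbb{M}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ff}{\mathcal{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\maketitle

\begin{abstract}
  Johnson proved that a group interpretable in a $p$-adically closed
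  field $K$ carries exactly one admissible group topology.  We give a
  short proof that uses only basic facts about definable subsets of
  $K^n$.  The topology is obtained by translating a single injection
  from an open subset of $K^d$ into the group, with $d$ as large as
  possible, and uniqueness is read off from definable Skolem
  functions.  We need neither topologies on general interpretable sets
  nor a dimension theory for imaginaries.  With a small change, the
  proof works in every $P$-minimal field.
\end{abstract}

\section{Introduction}
Definable sets in a $p$-adically closed field $K$ are topologically
tame: they have a good notion of dimension, and definable functions on
them are generically continuous \cite{SvdD}.  Pillay used this to make
every definable group into a definable manifold with continuous group
operations \cite{Pil89}.

An interpretable group is only a quotient of a definable set, and it
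may have no interpretable embedding into any $K^n$.  The value group
is the standard example.  Johnson \cite{Joh22} found a substitute for
Pillay's manifold structure in this setting.  He calls a Hausdorff
interpretable topological space \emph{admissible} if it looks locally
like a definable set, and is the image of a definable set under an
interpretable continuous open map (Definition~\ref{adm-def}).  His
main theorem is the following.
\begin{theorem}[{= Theorem~\ref{main}; \cite[Theorem~5.10]{Joh22}}]
  \label{intro-main}
  Every group $G$ interpretable in a $p$-adically closed field has
  exactly one admissible group topology.  This topology is strongly
  admissible, and it is the only definably dominated group topology on
  $G$.
\end{theorem}
We give a direct proof of Theorem~\ref{intro-main}, based on three
observations.
\begin{enumerate}
\item Choose an interpretable injection $f : U \to G$ with $U
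  \subseteq K^d$ non-empty and open, and with $d$ as large as
  possible.  Near a generic point, every interpretable map $K^m \to G$
  factors continuously through a translate of $f$.  Otherwise one of
  the $m$ coordinates could be adjoined to $U$, and $d$ would not be
  maximal (Lemma~\ref{key}).  This one lemma shows both that the
  translates of $f$ define a topology and that maps into $G$ are
  generically continuous.
\item Generic continuity gives a continuous surjection $\phi : V \to
  G$ from a definable set.  We do not have to make $\phi$ open,
  because $(v,u) \mapsto \phi(v) \cdot f(u)$ is open automatically
  (Lemma~\ref{domination}).
\item Any two surjections from definable sets onto $G$ can be compared
  by a definable Skolem function.  One point of continuity of this
  function is enough for uniqueness (Proposition~\ref{unique}).
\end{enumerate}
Skolem functions are convenient but can be avoided.  This confirms,
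for Theorem~\ref{intro-main}, a generalization suggested in
\cite[\S9.1]{Joh22}:
\begin{theorem}[{= Theorem~\ref{p-min}}]
  Theorem~\ref{intro-main} holds in every $P$-minimal field.
\end{theorem}

\subsection{Relation to prior work}
The proof in \cite{Joh22} has four stages.  It develops an
independence relation from Gagelman's dimension for imaginaries
\cite{Gag}.  It topologizes an arbitrary interpretable set $X/E$ by
shrinking $X$ until the quotient map is open, then until the quotient
is Hausdorff, and then until it is locally Euclidean; these steps are
imported from \cite[Propositions~3.16, 3.18, 3.20]{Joh18}, and the
last uses definable compactness.  It proves a frontier inequality and
generic continuity for admissible spaces.  Finally, it glues
translates of a large subset of $G$, finitely many of which cover $G$.
The proof below omits the first three stages and the covering
argument.  Johnson's results on arbitrary interpretable sets have
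their own interest, and we do not reprove them, nor his application to
groups with finitely satisfiable generics.

Several of our ingredients are old.  Spreading a topology over a group
by translating from a generic point is Pillay's method
\cite{Pil88,Pil89}, which goes back to Weil and Hrushovski.
Ma\v{r}\'{\i}kov\'a \cite{Mar} gave a local form of it.  Eleftheriou,
Peterzil, and Ramakrishnan \cite[Theorem~8.7]{EPR} topologized
interpretable groups in o-minimal structures starting from a Euclidean
slice.  Our Lemmas~\ref{topology} and \ref{group} are versions of this
standard argument, and are close to parts of \cite[Proposition~5.6 and
  Lemma~5.3]{Joh22}.

The closest earlier construction is due to Halevi, Hasson, and
Peterzil \cite[Corollary~5.14]{HHP1}.  They obtain a Hausdorff group
topology from a subset of $G$ of maximal dp-rank among those that
inject into a power of $K$.  Our maximal chart is an elementary
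version of such a set.  They show in \cite[\S2.5]{HHP2} that their
topology is the admissible one, but that argument uses Johnson's
theorem, so it is not a second proof of it.  The recent paper
\cite{Joh26} constructs group topologies in much more general
theories, but for definable rather than interpretable groups.  What we
add is the one-coordinate proof of Lemma~\ref{key}, and the short
arguments for domination and uniqueness.

\subsection{Outline}
Section~\ref{sec-gen} lists the facts about definable sets that we
quote, and derives the properties of generic points.
Section~\ref{sec-adm} recalls the definition of admissibility.
Theorem~\ref{intro-main} is proved in Section~\ref{sec-groups}, and
Section~\ref{sec-pmin} treats $P$-minimal fields.

\subsection{Conventions}
Until Section~\ref{sec-pmin}, $K$ is a field elementarily equivalent
to $\Qq_p$.  We write $\Mm$ for a monster model extending $K$, and
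$\Oo$ for its valuation ring.  \emph{Definable} sets are subsets of
powers of the field, and carry the subspace topology.
\emph{Interpretable} sets may live in imaginary sorts.  Both notions
allow parameters.  The space $K^0$ is a single point.

The letters $A, B$ denote small subsets of $\Mm^\eq$, and $\dcl$ is
computed in $\Mm^\eq$.  Juxtaposition, as in $Ag$, adjoins parameters;
group multiplication is always written with a dot.  Neighborhoods need
not be open.  As in \cite{Joh22}, continuity is part of the definition
of an \emph{open map}.

\section{Generic points} \label{sec-gen}
Call a definable subset of $K^n$ \emph{thin} if its interior is empty,
that is, if its dimension is less than $n$.  The following standard
facts, which also hold with $\Mm$ in place of $K$, are all that we
quote in the proof of Theorem~\ref{intro-main}.
\begin{fact} \phantomsection \label{facts}
  \begin{enumerate}
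  \item \label{f-ideal} A finite union of thin subsets of $K^n$ is
    thin.  The thin subsets of $K$ are the finite sets.
  \item \label{f-fubini} If $Z \subseteq K^m \times K^n$ is thin, then
    so is $\{x \in K^m : \text{the fiber $Z_x$ is not thin}\}$.
  \item \label{f-bound} If a definable subset of $K^n$ maps definably
    onto a non-thin subset of $K^k$, then $k \le n$.
  \item \label{f-cont} A definable function from $X \subseteq K^n$ to
    $K^k$ is continuous on a dense, relatively open subset of $X$.
  \item \label{f-skolem} $K$ has definable Skolem functions: if $Z
    \subseteq K^m \times K^n$ is definable over $C \subseteq K$, then
    some $C$-definable function $h$ satisfies $h(x) \in Z_x$ whenever
    $Z_x \ne \varnothing$.
  \end{enumerate}
\end{fact}
Parts (\ref{f-ideal})--(\ref{f-bound}) are basic dimension theory
\cite[\S3]{SvdD}; see also \cite[Theorems~3.2 and 6.3]{HM} and
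\cite[Lemma~2.3]{CDL}.  For (\ref{f-cont}) see
\cite[Theorem~4.6]{CDL}, and for (\ref{f-skolem}) see
\cite[Theorem~3.2]{vdD}.

\begin{definition}
  A tuple $a \in \Mm^n$ is \emph{generic over $A$} if it belongs to no
  thin $A$-definable subset of $\Mm^n$.
\end{definition}
The set $A$ may contain imaginaries, but $a$ is always a tuple of
field elements.  The order of its coordinates is irrelevant, and the
empty tuple is generic.
\begin{lemma} \phantomsection \label{generics}
  \begin{enumerate}
  \item \label{g-exist} Every non-empty open subset of $\Mm^n$
    contains a point that is generic over $A$.
  \item \label{g-open} Let $a$ be generic over $A$.  Every
    $A$-definable set containing $a$ is a neighborhood of $a$, and
    every $A$-definable function defined at $a$ is continuous at $a$.
  \item \label{g-pair} $(a,b)$ is generic over $A$ if and only if $a$
    is generic over $A$ and $b$ is generic over $Aa$.
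  \item \label{g-dcl} If $a \in \Mm^1$ is not generic over $A$, then
    $a \in \dcl(A)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  \begin{enumerate}
  \item A ball is not covered by finitely many thin sets, by
    Fact~\ref{facts}(\ref{f-ideal}).  Apply saturation.
  \item If $X$ is $A$-definable, then $X \setminus \ter(X)$ is
    $A$-definable and thin.  So is the set of discontinuities of an
    $A$-definable function, by Fact~\ref{facts}(\ref{f-cont}).
  \item Suppose $(a,b)$ is generic over $A$.  By (\ref{g-open}), every
    $A$-definable set $Z \ni (a,b)$ contains a product of
    neighborhoods of $a$ and $b$.  Thus neither the first projection
    of $Z$ nor the fiber $Z_a$ is thin, which gives one direction.
    Conversely, suppose $(a,b)$ lies in a thin $A$-definable set $Z$.
    If $Z_a$ is thin, then $b$ is not generic over $Aa$.  Otherwise
    $a$ is not generic over $A$, by Fact~\ref{facts}(\ref{f-fubini}).
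  \item The element $a$ lies in a finite $A$-definable set $F$.  The
    coefficients of $\prod_{c \in F}(t-c)$ are field elements in
    $\dcl(A)$, and $F$ is definable over them.  By
    Fact~\ref{facts}(\ref{f-skolem}), some element of $F$ is in
    $\dcl(A)$.  Remove it from $F$ and repeat. \qedhere
  \end{enumerate}
\end{proof}

\section{Admissible topologies} \label{sec-adm}
We recall the definitions from \cite[\S4]{Joh22}.  A topology is
\emph{interpretable} if some interpretable family of sets is a basis
for it.
\begin{definition} \label{adm-def}
  An interpretable set $S$ with a Hausdorff interpretable topology is
  \begin{enumerate}
  \item \emph{locally definable} (resp.\ \emph{locally Euclidean}) if
    each point has a neighborhood interpretably homeomorphic to a
    definable (resp.\ open definable) subset of some $K^n$;
  \item a \emph{definable manifold} if it is a finite union of open
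    sets, each interpretably homeomorphic to an open definable subset
    of some $K^n$;
  \item \emph{definably dominated} (resp.\ \emph{manifold dominated})
    if there is an interpretable open surjection $Y \to S$ with $Y$ a
    definable set (resp.\ a definable manifold);
  \item \emph{admissible} if it is locally definable and definably
    dominated;
  \item \emph{strongly admissible} if it is locally Euclidean and
    manifold dominated.
  \end{enumerate}
\end{definition}
\begin{remark} \label{weakest}
  Manifold domination implies definable domination
  \cite[Lemma~4.5]{Joh22}.  Indeed, a definable manifold receives an
  open surjection from the disjoint union of its finitely many
  coordinate patches, and this disjoint union can be realized as a
  definable subset of some $K^N$.
\end{remark}

\section{Admissible groups} \label{sec-groups}

\subsection{Uniqueness}
\begin{proposition} \label{unique}
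  Let $G_1, G_2$ be interpretable groups with definably dominated
  group topologies.  Then every interpretable homomorphism $\alpha :
  G_1 \to G_2$ is continuous.  In particular, an interpretable group
  has at most one definably dominated group topology.
\end{proposition}
\begin{proof}
  Let $\rho_i : Y_i \to G_i$ be interpretable open surjections from
  definable sets.  By Fact~\ref{facts}(\ref{f-skolem}) there is a
  definable $h : Y_1 \to Y_2$ with $\rho_2 \circ h = \alpha \circ
  \rho_1$.  By Fact~\ref{facts}(\ref{f-cont}), $h$ is continuous at
  some $y \in Y_1$, and hence so is $\alpha \circ \rho_1$.  As
  $\rho_1$ is open, $\alpha$ is continuous at $\rho_1(y)$.  A
  homomorphism of topological groups that is continuous at one point
  is continuous.  For the last statement, apply this to the identity
  map in both directions.
\end{proof}

\subsection{Existence} \label{sec-exist}
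Let $G$ be an interpretable group in $\Mm$, and fix an interpretable
surjection $\pi : X \to G$ with $X \subseteq \Mm^n$ definable.  A
\emph{$k$-chart} is an interpretable injection $f : U \to G$, where
$U$ is a non-empty open definable subset of $\Mm^k$.  No topology on
$G$ is involved in this definition.

There is always a $0$-chart.  If $f : U \to G$ is a $k$-chart, then
$f^{-1} \circ \pi$ maps a definable subset of $X$ onto $U$, so $k \le
n$ by Fact~\ref{facts}(\ref{f-bound}).  We can therefore fix a
$d$-chart $f : U \to G$ with \emph{$d$ as large as possible}.  From
now on, every parameter set $A$ is understood to contain parameters
defining $G$, $\pi$, and $f$.

\begin{lemma} \label{key}
  Let $V \subseteq \Mm^m$ and let $\phi : V \to G$ be
  $A$-interpretable.  Let $(v,u) \in V \times U$ be generic over $A$,
  and put $g = f(u) \cdot \phi(v)^{-1}$.  Then the partial function
  \[ h(x) = f^{-1}(g \cdot \phi(x)) \]
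  sends $v$ to $u$, is defined on a neighborhood of $v$, and is
  continuous at $v$.
\end{lemma}
\begin{proof}
  The function $h$ is $Ag$-definable and $h(v) = u$.  By
  Lemma~\ref{generics}(\ref{g-open}), it is enough to show that $v$ is
  generic over $Ag$.

  Suppose not.  By Lemma~\ref{generics}(\ref{g-pair},\ref{g-dcl}),
  some coordinate $v_i$ of $v$ lies in $\dcl(Bg)$, where $B = A \cup
  \{v_j : j \ne i\}$.  Then $u = h(v)$ lies in $\dcl(Bg)$ too.  In the
  other direction, $g \in \dcl(B v_i u)$ by the definition of $g$.  So
  there are $B$-interpretable partial functions $\alpha : \Mm^{1+d}
  \to G$ and $\beta : G \to \Mm^{1+d}$ with
  \[ \alpha(v_i,u) = g, \qquad \beta(g) = (v_i,u). \]
  The $B$-definable set $\{w : \beta(\alpha(w)) = w\}$ contains
  $(v_i,u)$, which is generic over $B$ by
  Lemma~\ref{generics}(\ref{g-pair}).  Hence this set has non-empty
  interior.  The restriction of $\alpha$ to the interior is a
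  $(d+1)$-chart, contradicting the choice of $d$.
\end{proof}

\begin{lemma} \label{topology}
  After $U$ is replaced by a smaller ball, there is a left-invariant
  interpretable topology $\tau$ on $G$ for which $f$ is an open
  embedding.
\end{lemma}
\begin{proof}
  For $a \in U$, let $\Ff_a$ be the filter on $G$ generated by the
  sets $f(a)^{-1} \cdot f(W)$, where $W \subseteq U$ is a ball around
  $a$.  Take $(a,b) \in U \times U$ generic over $A$.
  Lemma~\ref{key}, with $\phi = f$ and $(v,u) = (a,b)$, shows that for
  each ball $W' \subseteq U$ around $b$ there is a ball $W \subseteq
  U$ around $a$ such that
  \[ f(b) \cdot f(a)^{-1} \cdot f(W) \subseteq f(W'). \]
  This says that $\Ff_b \subseteq \Ff_a$.  By symmetry, $\Ff_a =
  \Ff_b$.  The condition $\Ff_x = \Ff_y$ on $(x,y)$ is $A$-definable,
  so by Lemma~\ref{generics}(\ref{g-open}) it holds on a product of
  balls $U_1 \times U_2 \subseteq U \times U$.  Replace $U$ with
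  $U_1$.  Now all the filters $\Ff_a$, for $a \in U$, are equal to one
  filter $\Ff$.

  Declare $O \subseteq G$ to be open if $g^{-1} \cdot O \in \Ff$ for
  every $g \in O$.  This defines a left-invariant topology $\tau$.  If
  $W \subseteq U$ is open, then $f(a)^{-1} \cdot f(W) \in \Ff_a = \Ff$
  for all $a \in W$, so $f(W)$ is open.  If $O$ is open and $f(a) \in
  O$, then $f(a)^{-1} \cdot O \in \Ff = \Ff_a$, so $O$ contains $f(W)$
  for some ball $W$ around $a$.  Thus $f$ is an open embedding.  It
  follows that the sets $g \cdot f(W)$, with $g \in G$ and $W
  \subseteq U$ a ball, form an interpretable basis for $\tau$.
\end{proof}
Give $G$ the topology $\tau$.  The restricted $f$ is still a
$d$-chart, so Lemma~\ref{key} applies to it.  Our convention on
parameters now refers to this restricted $f$.
\begin{lemma} \label{gen-con}
  Let $V \subseteq \Mm^m$ and let $\phi : V \to G$ be
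  $A$-interpretable.  If $v \in V$ is generic over $A$, then $\phi$ is
  continuous at $v$.
\end{lemma}
\begin{proof}
  Take $u \in U$ generic over $Av$, so that $(v,u)$ is generic over
  $A$.  With $g$ and $h$ as in Lemma~\ref{key}, we have $\phi(x) =
  g^{-1} \cdot f(h(x))$ for all $x$ near $v$.
\end{proof}

\begin{lemma} \label{group}
  $\tau$ is a Hausdorff group topology.
\end{lemma}
\begin{proof}
  Every interpretable map $G^k \to G$ is continuous at some point:
  apply Lemma~\ref{gen-con} to its composition with the open embedding
  $f \times \cdots \times f : U^k \to G^k$.  A right translation
  commutes with all left translations, so continuity at one point
  makes it continuous everywhere.  Thus translations on both sides are
  homeomorphisms.  The map $q(x,y) = x^{-1} \cdot y$ is continuous at
  some point, and then at every point, because
  \[ q(x \cdot s, y \cdot t) = s^{-1} \cdot q(x,y) \cdot t. \]
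  So $\tau$ is a group topology.  Since $f(U)$ is open and Hausdorff,
  each of its points is the intersection of its neighborhoods in $G$.
  A topological group with such a point is Hausdorff.
\end{proof}

\begin{lemma} \label{domination}
  There is an interpretable open surjection $\rho : Y \to G$, where
  $Y$ is an open definable subset of some $\Mm^N$.
\end{lemma}
\begin{proof}
  Fix $A$.  Given $g \in G$, write $g = \pi(x)$, and let $v$ be a
  maximal subtuple of $x$ that is generic over $A$.  By
  Lemma~\ref{generics}(\ref{g-pair},\ref{g-dcl}), $x \in \dcl(Av)$.
  Hence $g = \phi(v)$ for some $A$-interpretable partial function
  $\phi$ into $G$.  The set of points where $\phi$ is continuous is
  $A$-definable, and contains $v$ by Lemma~\ref{gen-con}.  So its
  interior contains $v$.

  Thus $G$ is covered by the images of continuous $A$-interpretable
  maps $\phi_i : V_i \to G$ with $V_i \subseteq \Mm^{m_i}$ open.  By
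  saturation, finitely many of them suffice.  After adding dummy
  variables that range over suitable balls, we may assume that the
  $V_i$ are pairwise disjoint open subsets of a single $\Mm^m$.  The
  union of the $\phi_i$ is then a continuous interpretable surjection
  $\phi : V \to G$ with $V \subseteq \Mm^m$ open.

  Let $Y = V \times U$ and $\rho(v,u) = \phi(v) \cdot f(u)$.  This map
  is surjective because $\phi$ is, and continuous by
  Lemma~\ref{group}.  It is open because, for open sets $V' \subseteq
  V$ and $U' \subseteq U$, the image
  \[ \rho(V' \times U') = \bigcup_{v \in V'} \phi(v) \cdot f(U') \]
  is a union of translates of the open set $f(U')$.
\end{proof}

\begin{theorem} \label{main}
  Let $G$ be a group interpretable in a $p$-adically closed field $K$.
  \begin{enumerate}
  \item For an interpretable group topology on $G$, the four
    properties ``strongly admissible,'' ``admissible,'' ``manifold
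    dominated,'' and ``definably dominated'' are equivalent.
  \item Exactly one interpretable group topology on $G$ has these
    properties.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Over $\Mm$, Lemmas~\ref{topology}, \ref{group}, and \ref{domination}
  give a Hausdorff interpretable group topology $\tau$, an open
  embedding $f : U \to G$, and an open surjection $\rho : Y \to G$,
  where $U$ and $Y$ are non-empty open definable sets.  These are
  first-order conditions on the parameters defining $f$, $\rho$, and
  the basis of $\tau$.  Since $K \preceq \Mm$, such data exist over
  $K$ as well.

  The translates of $f$ show that $\tau$ is locally Euclidean, and $Y$
  is both a definable set and a definable manifold.  So $\tau$ has all
  four properties.  Conversely, a group topology with any one of the
  four is definably dominated by Remark~\ref{weakest}, and therefore
  equals $\tau$ by Proposition~\ref{unique}.
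\end{proof}

\subsection{Examples}
\begin{example}
  If $G$ is definable, Pillay's topology is manifold dominated, by the
  identity map.  Hence it is the topology $\tau$.
\end{example}
\begin{example}
  Let $G$ be the value group.  The valuation $K^\times \to G$ is
  locally constant, so it dominates the discrete topology.  Hence
  $\tau$ is discrete and $d = 0$.  The image of the chart is one
  point, and infinitely many translates of it are needed to cover $G$.
  This is why domination does not follow formally from
  Lemma~\ref{topology}.
\end{example}

\section{Extension to $P$-minimal fields} \label{sec-pmin}
Now let $K$ be \emph{$P$-minimal} \cite{HM}.  That is, $K$ is an
expansion of a field elementarily equivalent to a finite extension of
$\Qq_p$, and in every model of its theory, each definable subset of
the line is definable in the pure field.  Parts
(\ref{f-ideal})--(\ref{f-cont}) of Fact~\ref{facts} are proved at this
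level of generality in \cite{HM,CDL}.  Part (\ref{f-skolem}) can fail
\cite{CN}, and we use the following in its place.
\begin{fact} \phantomsection \label{pmin-facts}
  \begin{enumerate}
  \item \label{p-choice} If $Z \subseteq K^m \times K$ is definable
    with finite fibers, then some definable function $h$ satisfies
    $h(x) \in Z_x$ whenever $Z_x \ne \varnothing$
    \cite[Lemma~2.4]{CDL}.
  \item \label{p-cell} Every non-empty definable set has a non-empty,
    relatively open subset that is definably homeomorphic to an open
    subset of some $K^m$ \cite[Lemma~3.1 and Theorem~4.5]{CDL}.
  \end{enumerate}
\end{fact}
\begin{theorem} \label{p-min}
  Theorem~\ref{main} holds for groups interpretable in a $P$-minimal
  field $K$.
\end{theorem}
\begin{proof}
  Name the elements of $K$ by constants.  The proof of
  Lemma~\ref{generics}(\ref{g-dcl}) used Skolem functions only to
  choose a root of a monic polynomial, and
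  Fact~\ref{pmin-facts}(\ref{p-choice}) does this.  So
  Lemma~\ref{generics} and all of Section~\ref{sec-exist} remain
  valid, apart from the appeal to Proposition~\ref{unique}.

  It remains to prove uniqueness, and for this we may work in $\Mm$.
  Let $f : U \to G$ and $\tau$ be as in Section~\ref{sec-exist}.  Let
  $\sigma$ be an interpretable group topology, and let $\rho : Y \to
  (G,\sigma)$ be an $A$-interpretable open surjection with $Y
  \subseteq \Mm^k$.  As both topologies are left-invariant, each
  inclusion between them can be checked on the neighborhoods of a
  single point.

  By Fact~\ref{pmin-facts}(\ref{p-cell}) and Lemma~\ref{gen-con},
  $\rho : Y \to (G,\tau)$ is continuous at some point $z \in Y$.
  Since $\rho$ is open for $\sigma$, every $\tau$-neighborhood of
  $\rho(z)$ is a $\sigma$-neighborhood.  So $\tau \subseteq \sigma$.

  For the reverse inclusion we choose a ball independently of a
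  generic point, as in \cite[Lemma~4.30]{Joh22}.  Take $u \in U$
  generic over $A$, and $y \in Y$ with $\rho(y) = f(u)$.  Let $W$ be a
  $\sigma$-neighborhood of $f(u)$, and let $D$ be a ball around $y$
  with $\rho(Y \cap D) \subseteq W$.  The pairs $(c,t) \in \Mm^k
  \times \Mm^\times$ with $D = c + t\Oo^k$ form a non-empty open set,
  so one such pair is generic over $Au$.  By
  Lemma~\ref{generics}(\ref{g-pair}), $u$ is generic over $Act$.  The
  $Act$-definable set $f^{-1}(\rho(Y \cap D))$ contains $u$, and is
  therefore a neighborhood of $u$.  Its image under $f$ is a
  $\tau$-neighborhood of $f(u)$ contained in $W$.  So $\sigma
  \subseteq \tau$.
\end{proof}

\begin{thebibliography}{HHP22b}

\bibitem[CDL17]{CDL}
P.~Cubides Kovacsics, L.~Darni\`ere, and E.~Leenknegt.
Topological cell decomposition and dimension theory in $P$-minimal
fields. \emph{J. Symbolic Logic} 82 (2017), 347--358.
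arXiv:1508.07536.

\bibitem[CN17]{CN}
P.~Cubides Kovacsics and K.~H. Nguyen.
A $P$-minimal structure without definable Skolem functions.
\emph{J. Symbolic Logic} 82 (2017), 778--786.

\bibitem[vdD84]{vdD}
L.~van den Dries.
Algebraic theories with definable Skolem functions.
\emph{J. Symbolic Logic} 49 (1984), 625--629.

\bibitem[EPR14]{EPR}
P.~Eleftheriou, Y.~Peterzil, and J.~Ramakrishnan.
Interpretable groups are definable.
\emph{J. Math. Log.} 14 (2014). arXiv:1110.6581.

\bibitem[Gag05]{Gag}
J.~Gagelman.
Stability in geometric theories.
\emph{Ann. Pure Appl. Logic} 132 (2005), 313--326.

\bibitem[HHP22a]{HHP1}
Y.~Halevi, A.~Hasson, and Y.~Peterzil.
On groups interpretable in various valued fields.
arXiv:2206.05677.

\bibitem[HHP22b]{HHP2}
Y.~Halevi, A.~Hasson, and Y.~Peterzil.
Definably semisimple groups interpretable in $p$-adically closed
fields. arXiv:2211.00141.

\bibitem[HM97]{HM}
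D.~Haskell and D.~Macpherson.
A version of o-minimality for the $p$-adics.
\emph{J. Symbolic Logic} 62 (1997), 1075--1092.

\bibitem[Joh18]{Joh18}
W.~Johnson.
Interpretable sets in dense o-minimal structures.
\emph{J. Symbolic Logic} 83 (2018), 1477--1500.

\bibitem[Joh22]{Joh22}
W.~Johnson.
Topologizing interpretable groups in $p$-adically closed fields.
arXiv:2205.00749.

\bibitem[Joh26]{Joh26}
W.~Johnson.
Definable groups and fields in t-minimal theories.
arXiv:2605.06986.

\bibitem[Ma\v{r}07]{Mar}
J.~Ma\v{r}\'{\i}kov\'a.
Type-definable and invariant groups in o-minimal structures.
\emph{J. Symbolic Logic} 72 (2007), 67--80.

\bibitem[Pil88]{Pil88}
A.~Pillay.
On groups and fields definable in o-minimal structures.
\emph{J. Pure Appl. Algebra} 53 (1988), 239--255.

\bibitem[Pil89]{Pil89}
A.~Pillay.
On fields definable in $\Qq_p$.
\emph{Arch. Math. Logic} 29 (1989), 1--7.

\bibitem[SvdD88]{SvdD}
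P.~Scowcroft and L.~van den Dries.
On the structure of semialgebraic sets over $p$-adic fields.
\emph{J. Symbolic Logic} 53 (1988), 1138--1164.

\end{thebibliography}

\end{document}
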